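\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
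\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\TF}{\operatorname{TF}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\heading}[1]{\par\vspace{.8em}\noindent{\bf #1}\;\;}

\begin{document}

\title[Semiprojective moduli of framed sheaves]{A criterion for semiprojectivity of moduli spaces of framed sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14D22; Secondary 14D20}

\maketitle

\heading{Introduction.}
Call a scheme {\em semiprojective} if it admits a projective morphism to an affine scheme of finite type. The moduli spaces of torsion-free sheaves on $\bP^2$ that are trivialized along a line have this property, because they are quiver varieties (see \cite{Nak}). For a general surface and a general framing no quiver description is available, and the known constructions yield an algebraic space, a scheme or a quasi-projective scheme, according to the hypotheses. In this paper we determine exactly which framings along a smooth curve of positive self-intersection have semiprojective moduli spaces.

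\vspace{.5em}

Let $D$ be a smooth connected curve in a smooth, connected complex projective surface $S$, and let $E$ be a vector bundle on $D$. We write $\TF_S(E)$ for the moduli functor of pairs $(F,\phi)$, where $F$ is a torsion-free sheaf on $S$ and $\phi:F|_D\to E$ is an isomorphism. No stability condition is imposed. Given a polarization of $S$, the functor is the disjoint union of subfunctors $\TF^P_S(E)$ indexed by the Hilbert polynomial $P$ of $F$. It is empty unless $\det E$ extends to a line bundle on $S$. Nevins \cite{Nev} proved that $\TF_S(E)$ is represented by a scheme if
\begin{equation}\label{cond}
\Hom\big(E,E(-jD)\big)=0\qquad\text{for all } j\geq 1.
\end{equation}
We show that this condition is equivalent to a much stronger conclusion.

\begin{thm}\label{main}
Suppose that $D^2>0$ and that $\det E$ extends to a line bundle on $S$. Then $\TF^P_S(E)$ is represented by a semiprojective scheme for every $P$ if and only if $E$ satisfies Condition \eqref{cond}.
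\end{thm}

\noindent
In particular, under Condition \eqref{cond} these moduli spaces are quasi-projective, their rings of regular functions are finitely generated, and the cohomology of any coherent sheaf on them is a finite module over that ring. The hypothesis $D^2>0$ cannot be omitted. If $N$ is a non-torsion line bundle of degree zero on a curve and $D,D_\infty$ are the two disjoint sections of $\bP(\cO\oplus N)$, then $E=\cO_D^{\oplus2}$ satisfies \eqref{cond}, while the sheaves $\cO(jD_\infty)\oplus\cO(-jD_\infty)$ form an unbounded family with a single Hilbert polynomial.

\vspace{.5em}

Condition \eqref{cond} remains sufficient in every dimension and characteristic, and with arbitrary singularities. Let $X$ be a projective scheme over an algebraically closed field $k$, with a very ample line bundle $\cO(1)$. Fix $d\geq2$, an effective Cartier divisor $D$ that meets every $d$-dimensional closed subvariety of $X$, and a coherent sheaf $E$ on $D$ of dimension $d-1$. (Thus $D$ may be any ample divisor, or any nonzero divisor if $X$ is a variety of dimension $d$.) Let $\TF_X(E)$ assign to a locally noetherian $k$-scheme $T$ the set of isomorphism classes of pairs $(\cF,\phi)$, where $\cF$ is a $T$-flat coherent sheaf on $X\times T$ whose fibers are pure of dimension $d$ and $\phi:\cF|_{D\times T}\to E_T$ is an isomorphism.

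\begin{thm}\label{general}
Suppose that $E$ satisfies Condition \eqref{cond}.
\begin{enumerate}
\item[(a)] $\TF_X(E)$ is represented by a separated scheme, locally of finite type, all of whose quasi-compact open subschemes are quasi-projective.
\item[(b)] If $\cO_D(D)$ is ample and $E$ is pure, then every $\TF^P_X(E)$ is semiprojective.
\end{enumerate}
\end{thm}

Condition \eqref{cond} implies that $\Hom(F,F'(-D))=0$ for all framed sheaves $F$ and $F'$. Lehn \cite{Leh} calls $E$ {\em simplifying} when this holds for vector bundles. Under that hypothesis and a positivity assumption on $D$ he constructs the moduli space of framed bundles as a separated algebraic space (see also \cite{Lub}). One might hope that his weaker hypothesis still yields a scheme. It does not.

\begin{thm}\label{example}
Let $D\subset\bP^2_{\C}$ be a smooth curve of degree at least $5$. There is a vector bundle $E$ of rank $10$ on $D$ such that $\Hom(F,F'(-D))=0$ for all $E$-framed torsion-free sheaves $F,F'$, and such that $\TF_{\bP^2}(E)$ is a separated algebraic space whose open subspace of locally free sheaves is not a scheme.
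\end{thm}

\noindent
We do not know a characterization of the bundles $E$ for which $\TF_S(E)$ is merely a scheme.

\vspace{.5em}

The earlier quasi-projectivity theorems rest on the stable framed modules of Huybrechts and Lehn \cite{HL1}. Bruzzo and Markushevich \cite{BM} obtain a quasi-projective moduli scheme on a surface when $D$ is big and nef and $\mu_{\max}(E)-\mu(E)<D^2/\rk E$. For smooth $D$ this inequality implies \eqref{cond}, but not conversely: if $D$ has genus $g\geq1$, the sum of two general line bundles whose degrees differ by $D^2+g-1$ satisfies \eqref{cond}. In the setting of \cite{BM}, Bruzzo, Markushevich and Tikhomirov \cite{BMT} construct a morphism to a quasi-projective Uhlenbeck space. Arbesfeld, Kool and Lim \cite{AKL} prove quasi-projectivity for pure sheaves on a smooth variety with a semistable framing along an ample divisor; such framings also satisfy \eqref{cond}.

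The schemes $\bA_n$ and the map to a Grassmannian in the proof of Theorem \ref{general}(a) are adapted from \cite{Nev}. The main new step toward part (b) is Proposition \ref{sections}, which produces sections of the universal sheaf over the whole moduli space. Its use of a pencil containing a multiple of $D$ was suggested by the construction of Uhlenbeck spaces for the affine plane in \cite{FGK} and \cite{BFG}. The necessity of \eqref{cond} is proved by constructing a family of framed sheaves over a punctured formal surface that extends to no blow-up. Theorem \ref{example} comes from a free unipotent group action whose quotient is not a scheme, a phenomenon known from the work of Deveney and Finston \cite{DF}.

\heading{Thickenings of $E$.}
Until Theorem \ref{general} has been proved we work in its setting and assume \eqref{cond}. We write $z$ for the canonical section of $\cO(D)$ and $p$ for any projection $X\times T\to T$. Subscripts such as $E_T$ denote base change.

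Let $F$ be a framed sheaf. No component of $\supp F$ lies in $D$, since $\dim E=d-1$. So $z$ is injective on $F$, and hence on every family of framed sheaves. Every component of $\supp F$ meets $D$. By Krull's intersection theorem and purity, a homomorphism to $F$ that is divisible by all powers of $z$ is therefore zero. It follows that $H^0(F(m)(-nD))=0$ for fixed $m$ and $n\gg0$, and, using \eqref{cond}, that
\begin{equation}\label{simplifying}
\Hom\big(F,F'(-D)\big)=0\quad\text{for all framed sheaves } F,F'.
\end{equation}

\begin{defn}
An {\em $n$-thickening of $E$} over $T$ is a coherent sheaf $\cG$ on $nD\times T$ with an isomorphism $\cG|_{D\times T}\cong E_T$, such that the surjections $z^j:E(-jD)_T\to z^j\cG/z^{j+1}\cG$ are isomorphisms for $0\leq j<n$.
\end{defn}

\noindent
Thickenings are flat over $T$. The restriction to $nD$ of a family of framed sheaves is an $n$-thickening.

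\begin{prop}\label{thick}
The $n$-thickenings of $E$ have no nontrivial automorphisms, and their moduli functor is represented by an affine scheme $\bA_n$ of finite type.
\end{prop}

\begin{proof}
We have $\bA_1=\spec k$. Suppose that $\bA_n$ and its universal thickening $E_n$ have been constructed. An $(n+1)$-thickening over $T$ determines a morphism $T\to\bA_n$ and an extension
\[
0\to E(-nD)_T\to\cG\to (E_n)_T\to0
\]
on $X\times T$. For an arbitrary extension of this form, multiplication by $z^n$ induces an endomorphism of $E(-nD)_T$. The extension comes from a thickening exactly when this endomorphism is the identity, which is a closed condition on $T$.

Resolve $E_n$ by finite sums $\cL_i$ of line bundles $\cO(-m)$, with each $m$ so large that $E(m)(-nD)$ has no higher cohomology. By flatness the resolution survives base change. So the complex $K^\bullet=\Hom(\cL_\bullet,E(-nD)_{\bA_n})$ of finite free $\cO(\bA_n)$-modules computes $\Ext^\bullet((E_n)_T,E(-nD)_T)$ after base change to any affine $T$. By \eqref{cond}, the map $K^0\to K^1$ is injective at every point, hence split injective. Thus the extensions have no automorphisms, and they are classified by the kernel of the map of vector bundles $K^1/K^0\to K^2$. This kernel is an affine scheme of finite type over $\bA_n$.
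\end{proof}

\heading{Proof of Theorem \ref{general}(a).}
The stack of coherent sheaves on $X$ is algebraic and locally of finite type \cite[4.6.2.1]{LMB}, and purity is an open condition \cite[2.3.1]{HL2}. Homomorphisms from a coherent sheaf to a flat family are represented by a linear scheme of finite type over the base \cite[7.7.8]{EGA}. So framed sheaves form an algebraic stack $M$, of finite type over the stack of coherent sheaves. By \eqref{simplifying}, the linear scheme of homomorphisms $\cF\to\cF(-D)$ is zero for every family $\cF$. Hence families have no automorphisms, and $M$ is an algebraic space representing $\TF_X(E)$.

Let $M^\circ\subset M$ be a quasi-compact open subspace, with universal sheaf $\cF$. Make the following choices, uniformly for all $F$ in $M^\circ$.
\begin{enumerate}
\item[(i)] Choose $m$ so that $F(m)$ is globally generated and has no higher cohomology. Put $V=p_*\cF(m)$ and $\cK=\ker(p^*V\to\cF(m))$.
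\item[(ii)] Choose $m'$ so that the fibers of $\cK(m')$ have the same two properties.
\item[(iii)] Choose $n$, using semicontinuity, so that $F(m)(-nD)$ and $F(m+m')(-nD)$ have no sections.
\item[(iv)] Choose $m''>0$ so that $E(m+m'')(-jD)$ has no higher cohomology for $0\le j<n$, and a section $s$ of $\cO(m'')$ that is a nonzerodivisor on $E$.
\end{enumerate}
Then $W=p_*E_n(m+m'')$ is a vector bundle on $\bA_n$ whose formation commutes with base change. Restriction to $nD$ followed by multiplication by $s$ makes $V$ a subbundle of $W_{M^\circ}$. We obtain a morphism from $M^\circ$ to the union $\Gr$ of the Grassmann bundles of $W$.

This morphism is a monomorphism. Indeed, the image of a $T$-point of $M^\circ$ determines $(E_n)_T$ and $V_T$. Since $s$ is injective on $(E_n)_T$, it also determines the evaluation map $\mathrm{ev}:p^*V_T\to(E_n)_T(m)$. By (iii) we have $p_*\cK_T(m')=p_*(\ker\mathrm{ev})(m')$, and by (ii) this determines $\cK_T$. So we recover $\cF_T$, and $\mathrm{ev}$ gives its framing.

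A monomorphism of finite type is separated and quasi-finite. Hence $M^\circ$ is a scheme, quasi-affine over $\Gr$ \cite[Tags 0418, 02LR]{St}, and so it is quasi-projective. Any two points of $M$ lie in some $M^\circ$, so $M$ is a separated scheme. \qed

\heading{Boundedness and sections of the universal sheaf.}
In this section and the next, $\cO_D(D)$ is ample and $E$ is pure. In particular $H^0(E(m)(-jD))=0$ for $j\gg0$.

The maps $H^1(\cO((j-1)D))\to H^1(\cO(jD))$ are surjective for large $j$, hence eventually bijective, so all sections of $\cO_D(jD)$ eventually lift to $X$. We may therefore fix $a>0$ such that $\cO(aD)$ is globally generated. The corresponding morphism $f$ to projective space is finite on $D$. A closed subset disjoint from $D$ has finite image under $f$, because its image misses a hyperplane. No subvariety of dimension at least $2$ that meets $D$ is contracted to a point. In particular the fibers of $f$ have dimension less than $d$.

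For vector bundles on smooth complex varieties the next statement is due to Lehn \cite{Leh}; see also \cite[Theorem 2.5]{BM}.

\begin{prop}\label{bounded}
The scheme $\TF^P_X(E)$ is of finite type, and hence quasi-projective.
\end{prop}

\begin{proof}
For a $d$-dimensional sheaf with Hilbert polynomial $\sum\alpha_im^i/i!$, put $\hat\mu=\alpha_{d-1}/\alpha_d$. Pure sheaves with a fixed Hilbert polynomial form a bounded family if $\hat\mu$ is uniformly bounded above on their nonzero subsheaves \cite[Theorem 4.4]{Lan}. So it suffices to bound $\hat\mu(Q)$ from below for the pure $d$-dimensional quotients $Q$ of framed sheaves $F$ with Hilbert polynomial $P$.

Suppose first that $d=2$. We will not use \eqref{cond}, and of the hypothesis that $D$ meets all surfaces we will use only that it meets every component of $\supp F$. This gives $H^0(F(jD))=0$ for $j\ll0$. It also gives $R^2f_*F=0$, so that $H^2(F(jD))=0$ for large multiples $j$ of $a$. Choose $j_0$ so that $E(jD)$ is globally generated and has no $H^1$ for $j>j_0$, and put $C=\sum_{j\leq j_0}h^0(E(jD))<\infty$. Suppose that $H^0(F(jD))\to H^0(E(jD))$ fails to be surjective for $\nu$ values of $j>j_0$. For a large multiple $j_1$ of $a$ we get
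\[
\chi(F(j_0D))+\sum_{j_0<j\leq j_1}h^0(E(jD))=\chi(F(j_1D))\leq h^0(F(j_1D)),
\]
and the right side is at most $C-\nu+\sum_{j_0<j\leq j_1}h^0(E(jD))$. Thus $\nu\leq C-\chi(F(j_0D))$, a number that depends only on $P$ and $E$. It follows that $F(jD)$ is globally generated along $D$ for some $j$ in a fixed finite range. Hence there is an $m$, independent of $F$, such that $F(m)$ is globally generated at the generic points of its support. The same is then true of $Q(m)$.

Choose a linear projection $\pi$ to $\bP^2$ that is finite on $\supp Q$. Then $\pi_*Q$ is torsion-free of rank at most $e=\alpha_2(F)$. In its generic fiber, the subspaces spanned by $H^0(\cO(1))^i\cdot H^0(Q(m))$ increase strictly with $i$ until they fill the whole space. So $\pi_*Q(m+e)$ contains a trivial bundle of full rank, and $\hat\mu(Q)\geq\hat\mu(\cO_{\bP^2}(-m-e))$.

If $d>2$, restrict all the sheaves to the intersection $\Lambda$ of $d-2$ generic hyperplanes, defined over an algebraically closed extension of $k$. The sheaves $F|_\Lambda$, $Q|_\Lambda$ and $E|_\Lambda$ are pure. By Bertini's irreducibility theorem, every component of $\supp F|_\Lambda$ meets $D$. The Hilbert polynomial of $F|_\Lambda$ depends only on $P$, and $\hat\mu(Q|_\Lambda)=\hat\mu(Q)-(d-2)/2$. So the previous case applies.
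\end{proof}

From now on, put $M=\TF^P_X(E)$ and let $\cF$ be the universal sheaf on $X\times M$.

\begin{prop}\label{sections}
There are a vector bundle $\cL$ on $X$ and a surjection $\beta_0:\cL\to E$ whose pullback to $X\times M$ lifts to a homomorphism $\beta:\cL_M\to\cF$.
\end{prop}

\begin{proof}
Let $s\in H^0(\cO(aD))$ be a nonzerodivisor on $E$. Choose $m$ so that $E(m)$ is globally generated, and so that the sheaves $E(m)(-jD)$ for $0\leq j<a$ and the sheaves $F(m)$ and $F(m)(-aD)$ for $F$ in $M$ have no higher cohomology. We will prove that for some $b$ and every $v\in H^0(E(m))$, the section $s^bv$ lifts to a section of $\cF(m)(abD)$ over $X\times M$. This is enough, because one can choose finitely many such $s$ with no common zero.

Let $t$ be a coordinate on the affine line $\mathbb A^1$. Neither $s$ nor any section $z^a+ts$ vanishes on a component of $\supp F$, since otherwise $s$ would vanish on a component of $\supp E$. So these sections are injective on every $F$. Put $V=p_*\cF(m)(-aD)$ and $V'=p_*\cF(m)$. We obtain an exact sequence of vector bundles on $M\times\mathbb A^1$,
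\begin{equation}\label{pencil}
0\to V[t]\xrightarrow{\ z^a+ts\ }V'[t]\to\cV\to0 .
\end{equation}
Choose $n\geq1$ such that $H^0(E(m)(-jD))=0$ for all $j\geq an$. Write $A=\cO(\bA_{an})$ and $\cG=E_{an}$. Splitting the $z$-adic filtration gives
\[
H^0\big((\cG/z^a\cG)(m)\big)\cong A\otimes H,\qquad H=\textstyle\bigoplus_{0\le j<a}H^0(E(m)(-jD)).
\]
Pulling back to $M$, we get $\cV|_{t=0}\cong\cO_M\otimes H$, and restriction to $D$ is the projection to the summand $j=0$.

We claim that this isomorphism extends to a homomorphism $\rho:\cV\to\cO_M[t]\otimes H$. Let $\Omega\subset X$ be an affine open set that contains the associated points of $E/sE$ and on which $\cO(1)$ and $\cO(D)$ are trivial, so that $z$ and $s$ become functions. The module $\Gamma=H^0(\Omega\times\bA_{an},\cG/s^n\cG)$ is free over $A[z,s]/(z^{an},s^n)$. Indeed, since $\cG$ is a thickening and $s$ is injective on $E$, lifts of a $k$-basis of $H^0(\Omega,E/sE)$ form a basis. The ring
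\[
k[t,z,s]/(z^{an},s^n,z^a+ts)=k[t,z,s]/(s^n,z^a+ts)
\]
is free over $k[t]$, so $\Gamma'=\Gamma[t]/(z^a+ts)$ is a free $A[t]$-module. Consider the restriction map
\[
A\otimes H\to\Gamma'/t\Gamma'=\Gamma/z^a\Gamma .
\]
It is injective at every closed point of $\bA_{an}$. For by the choice of $\Omega$, a section in the kernel is divisible by $s^n$ on all of $aD$, and by the choice of $n$ it is then zero. The map takes values in a finite free summand, so it has a left inverse. Lift this left inverse to an $A[t]$-linear map $\Gamma'\to A[t]\otimes H$. The composite $V'[t]\to\cO_M\otimes_A\Gamma'\to\cO_M[t]\otimes H$ kills $(z^a+ts)V[t]$ and gives $\rho$.

By \eqref{pencil}, the line bundle $\det\cV$ is the pullback of $\det\cV|_{t=0}$, which we have trivialized. So the adjugate of $\rho$ is a homomorphism $\cO_M[t]\otimes H\to\cV$ that is the identity at $t=0$. In particular each $v\in H^0(E(m))\subset H$ extends to a global section of $\cV$. On the members of a finite affine cover of $M$, represent this section by polynomials $\sum_{i\leq b}t^iv_i$ with $v_i\in V'$, and form the sections
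\[
\sum_{i\leq b}(-z^a)^is^{b-i}v_i
\]
of $\cF(m)(abD)$. The substitution $t=-z^a/s$ kills $(z^a+ts)V[t]$, so these sections agree on overlaps wherever $s\neq0$. As $s$ is injective on $\cF$, they glue. The resulting section restricts to $s^bv$ on $D\times M$.
\end{proof}

\heading{Proof of Theorem \ref{general}(b).}
Fix $\beta$ as in Proposition \ref{sections}. The images of the maps $\cL\to F$, for $F$ in $M$, have finitely many Hilbert polynomials. The quotients of $\cL$ with these polynomials are parametrized by a Quot scheme of finite type. By generic flatness and noetherian induction, there is an $n$ such that $z^{n-1}$ kills the $z$-power torsion of every such quotient, over every extension of $k$. Let $\bB$ be the scheme over $\bA_n$ that represents lifts $\cL\to E_n$ of $\beta_0$. It is affine of finite type by \cite[7.7.8]{EGA}, and $\beta$ defines a morphism $M\to\bB$. Since $M$ is quasi-projective, it suffices to prove that this morphism is proper.

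Let $R$ be a complete discrete valuation ring over $k$ with fraction field $K$, and denote special fibers by a subscript $0$. Let $F_K$ be a $K$-point of $M$ whose image in $\bB$ extends to $R$. Thus $F_K|_{nD}$ extends to a thickening $\cG_R$, and $\beta_K|_{nD}$ extends to a map $\cL_R\to\cG_R$, which is surjective by Nakayama's lemma. We must extend $F_K$ to a family of framed sheaves over $R$.

Let $G_R$ be the image of $\cL_R\to F_K$. It is $R$-flat and surjects onto $\cG_R$. Near $D$ we have $G_K=F_K$, so the Hilbert polynomials satisfy $P_{G_0}-P_{G_0(-D)}=P_E$. Let $\cT\subset G_0$ be the $z$-power torsion, and put $\bar G=G_0/\cT$. The image of $\cT$ in $\cG_0$ is killed by $z^{n-1}$, and so lies in $z\cG_0$. Hence $\bar G|_D$ surjects onto $E$, and for large values of the variable
\[
P_E\leq P_{\bar G|_D}=P_{\bar G}-P_{\bar G(-D)}=P_E-\big(P_\cT-P_{\cT(-D)}\big).
\]
Since $\cO(D)$ is ample on $\supp\cT$, the polynomial $P_\cT-P_{\cT(-D)}$ has positive leading coefficient if $\dim\cT>0$. We conclude that $\cT$ has finite support and that $\bar G|_D\cong E$.

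Let $\cT'\subset\bar G$ be the largest subsheaf of dimension less than $d$. The section $z$ is injective on $\cT'$ and on $\bar G/\cT'$. So $\cT'|_D$ is a subsheaf of $E$ of dimension less than $d-1$, and it vanishes because $E$ is pure. Next, let $Y\subset X_R$ be the closure of $\supp(F_K/G_K)$. Since $Y_K$ misses $D$, the set $f(Y_K)$ is finite, and hence so is $f(Y_0)$. Altogether, the closed subset
\[
Z=Y_0\cup\supp\cT\cup\supp\cT'
\]
of the special fiber has dimension less than $d$ and meets $D$ in a finite set.

Let $i:X_R\setminus Z\to X_R$ be the inclusion. The sheaves $F_K$ and $G_R|_{X_R\setminus(Y\cup Z)}$ glue to an $R$-flat coherent sheaf $F^\circ$ on $X_R\setminus Z$. The set $Z$ has codimension at least $2$ in the closure of each associated point of $F^\circ$. As $X_R$ is excellent, this implies that $F_R=i_*F^\circ$ is coherent \cite[Tag 0AWA]{St}. It is $R$-flat, and $F_0$ embeds in $i_*(F^\circ_0)=i_*i^*(\bar G/\cT')$. So $F_0$ is pure of dimension $d$ and $z$ is injective on it. In particular $F_R|_D$ is $R$-flat.

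The sheaf $E_R$ has depth at least $2$ at the finitely many points of $Z\cap D$, so $i_*i^*E_R=E_R$. The map $F^\circ\to i^*E_R$ therefore extends to $F_R\to E_R$. This map is surjective, because it is surjective on $G_R\subset F_R$. Thus $F_R|_D\to E_R$ is a surjection of $R$-flat sheaves that is bijective over $K$, and so it is an isomorphism. The resulting $R$-point of $M$ lies over the given point of $\bB$, since $\bB$ is separated. \qed

\heading{Extending sheaves from multiples of $D$.}
We return to the smooth curve $D$ in the complex surface $S$. In this section $D'$ denotes a positive multiple of $D$.

We will use elementary transformations at finite order. Let $V$ be a vector bundle on $jD$, and let $V\to Q$ be a surjection onto a vector bundle on $eD$, where $e<j$. Put
\[
V_Q=\ker(V\to Q)\big|_{(j-e)D}.
\]
In a local basis adapted to $Q$, this operation multiplies $\rk Q$ of the basis vectors by $z^e$. So $V_Q$ is a vector bundle with determinant $(\det V)(-e\rk(Q)D)$. If $V$ is the restriction of a sheaf $F$ that is locally free along $D$, then $V_Q$ is the restriction of $\ker(F\to Q)$. If $j>2e$, then $Q'=\ker(V|_{eD}\to Q)$ is a quotient of $V_Q$, and
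\begin{equation}\label{twice}
(V_Q)_{Q'}=V(-eD)\big|_{(j-2e)D}.
\end{equation}
These constructions are functorial and apply equally to families.

The first lemma is a form of Serre's construction (compare \cite[Section 5.1]{HL2}).

\begin{lem}\label{serre}
Let $\cA$ be a vector bundle and $\Lambda$ a line bundle on $S$. There is a finite set $Z\subset S\setminus D$ such that $\Ext^2(I_Z\Lambda,\cA(-D'))=0$ and such that
\[
\Ext^1(I_Z\Lambda,\cA)\to H^1(D',\Lambda^{-1}\otimes\cA)\oplus\uExt^1(I_Z\Lambda,\cA)_w
\]
is surjective for each $w\in Z$.
\end{lem}

\begin{proof}
Choose a nonempty $Z$ so that for each $w\in Z$, no nonzero section of $\cA^\vee\otimes\Lambda\otimes K_S(D')$ vanishes on $Z\setminus w$. By Serre duality, $\Ext^2(-,\cA(-D'))$ vanishes on $I_Z\Lambda$ and on $I_{Z\setminus w}\Lambda$. The first vanishing gives surjectivity onto $H^1(D',\Lambda^{-1}\otimes\cA)$. The second shows that $\Ext^1(I_Z\Lambda,\cA(-D'))$ surjects onto $\Ext^2(\Lambda|_w,\cA(-D'))=\uExt^1(I_Z\Lambda,\cA)_w$.
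\end{proof}

\noindent
Recall that an extension of $I_Z\Lambda\otimes W$ by $\cA$, for a vector space $W$, is locally free at $w$ if its local class $W\to\uExt^1(I_Z\Lambda,\cA)_w\cong\C^{\rk\cA}$ is injective.

Put $\Delta=\spec\C[[x,y]]$, and let $\Delta^\times$ be the complement of the closed point. We identify $S$ with the closed fiber of $S\times\Delta$, and we omit pullbacks from $S$ in the notation.

\begin{lem}\label{extend}
Let $\Omega\subset S$ be an affine open set that meets $D$, and let $\Sigma\subset D\cap\Omega$ be finite. Let $\cE$ be a coherent sheaf on $D'\times\Delta$ which, off $\Sigma$, is locally free of rank $r\geq2$ with determinant pulled back from $S$. Suppose that over $\Omega$ it is the restriction of a torsion-free sheaf $\cG$ on $\Omega\times\Delta$ that is locally free at the points of $\Omega\setminus\Sigma$. Then $\cE$ is the restriction of a torsion-free sheaf on $S\times\Delta$.
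\end{lem}

\begin{proof}
Take $m$ so large that $\cE(m)$ is globally generated, and put $\cA=\cO(-m)^{\oplus(r-1)}$. Choose $\sigma:\cA\to\cE$ of rank $r-1$ at the points of the finite nonempty set $D\setminus\Omega$. Over $\Omega\times\Delta$, lift it to $\sigma:\cA\to\cG$. We may alter the lift by homomorphisms to $\cG(-D')$, and these generate $\uHom(\cA,\cG)$ off $D$. So a general lift drops rank at only finitely many points of the closed fiber.

Let $\Lambda$ be a line bundle on $S$ with $\det\cE\cong(\Lambda\otimes\det\cA)|_{D'}$ off $\Sigma$. Viewed as an isomorphism defined on the restriction of the line bundle $\det\cG$, this extends across $\Sigma$ by depth. It then lifts to a homomorphism $\det\cG\to\Lambda\otimes\det\cA$ on the affine scheme $\Omega\times\Delta$, which is invertible along $D$. Exterior product with $\sigma$ now defines a map $\cG\to\Lambda$, with image $I_Y\Lambda$, say. At a closed point $w$ of $D\cap\Omega$, the scheme $Y$ is quasi-finite over $\Delta$ and so has codimension at least $2$. The sequence
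\[
0\to\cA\to\cG\to I_Y\Lambda\to0
\]
is therefore exact at $w$: it is exact in codimension one, and $\cG/\cA$ has no sections supported in codimension two.

Let $Y_1$ be the disjoint union of the schemes $\spec\cO_{Y,w}$, for $w\in Y\cap D$. It is finite over $\Delta$, because $\C[[x,y]]$ is complete, and so it is a closed subscheme of $S\times\Delta$. Put $\cJ=I_{Y_1}\Lambda$. Every point of $D\times\Delta$ specializes to a closed point of $D$, and $\sigma$ has full rank at those outside $\Omega$. So we obtain an exact sequence
\[
0\to\cA|_{D'}\to\cE\to\cJ|_{D'}\to0
\]
that lifts locally to $S\times\Delta$. As $\cJ$ is torsion-free, its class may be regarded as an element of $\Ext^1_{S\times\Delta}(\cJ,\cA|_{D'})$. The obstruction to a global lift lies in $\Ext^2(\cJ,\cA(-D'))$ and vanishes locally. The sheaf $\uExt^1(\cJ,\cA(-D'))$ has affine support, and hence no $H^1$. So the obstruction comes from $H^2(\uHom(\cJ,\cA(-D')))=\Ext^2(\Lambda,\cA(-D'))$.

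Choose $Z$ as in Lemma \ref{serre}. The inclusion $I_Z\cJ\to\Lambda$ factors through $I_Z\Lambda$, so by flat base change the obstruction vanishes on $I_Z\cJ$. Hence $\cE$ is the restriction of an extension of $I_Z\cJ$ by $\cA$.
\end{proof}

\heading{Proof of Theorem \ref{main}.}
Condition \eqref{cond} is sufficient by Theorem \ref{general}(b). Suppose that it fails. Since $D^2>0$, there is a largest $e\geq1$ for which a nonzero map $\psi:E\to E(-eD)$ exists, and then $\psi\circ\psi=0$. Put $K=\ker\psi$ and $I=E/K$. Then $\psi$ induces an injection $\iota:I\to K(-eD)$.

Put $n=3e+1$. We first lift these data to an exact sequence of vector bundles on $nD$ and a homomorphism,
\[
0\to\tilde K\to\tilde E\xrightarrow{q}\tilde I\to0,\qquad\tilde\iota:\tilde I\to\tilde K(-eD).
\]
Since $D$ is a curve, vector bundles and their extensions always lift. This allows us to lift $K(-eD)$ together with the saturation $J$ of $\iota(I)$. The inclusion $I\subset J$ is given by square matrices near finitely many points, and we lift these matrices. Finally we lift the extension $E$. The kernel of $\Pic(nD)\to\Pic(D)$ is divisible. After tensoring everything with an element of this kernel, we may therefore assume that $\det\tilde E$ extends to $S$.

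The endomorphism $\nu=z^e\tilde\iota q$ of $\tilde E$ has square zero. We claim that there is a flat family $\cF$ of torsion-free sheaves on $S$, parametrized by $\Delta^\times$, with the following property.
\begin{enumerate}
\item[$(*)$] The restriction of $\cF$ to $(e+1)D\times\Delta^\times$ is obtained by gluing the constant families $\tilde E|_{(e+1)D}$ over $\{x\neq0\}$ and $\{y\neq0\}$ by means of $1-\nu/xy$.
\end{enumerate}

Since $\rk I<\rk E$, a general map $\cO(-m)^{\oplus\rk I}\to\tilde E|_{eD}$ with $m\gg0$ is the inclusion of a subbundle. Let $Q$ be the quotient. Off a finite set $\Sigma\subset D$, the map $K\to Q|_D$ is an isomorphism and $\iota$ is injective on fibers. Put $D'=(2e+1)D$ and $E'=\tilde E_Q$. The maps $z^e\tilde\iota$ and $q$ induce maps $\iota':\tilde I\to E'$ and $q':E'\to\tilde I$ on $D'$. They satisfy $q'\iota'=0$, and $\iota'q'$ is induced by $\nu$. The exact sequence
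\[
0\to Q(-eD)|_D\to E'|_D\to\ker(E\to Q|_D)\to0
\]
shows that, off $\Sigma$, the map $\iota'$ is injective on fibers and $q'$ is surjective. Consider the complex
\begin{equation}\label{monad}
\tilde I\xrightarrow{\ (x,\,y,\,\iota')\ }\tilde I\oplus\tilde I\oplus E'\xrightarrow{\ (y,\,-x,\,-q')\ }\tilde I
\end{equation}
on $D'\times\Delta$. Off the finite subset $\Sigma$ of the closed fiber, the first map is injective on fibers and the second is surjective. There the middle cohomology $\cE$ is a vector bundle with determinant $\det E'$, which extends to $S$. The maps $v\mapsto(0,-q'v/x,v)$ and $v\mapsto(q'v/y,0,v)$ identify $E'$ with $\cE$ over $\{x\neq0\}$ and $\{y\neq0\}$ respectively. The transition function is $1-\iota'q'/xy$.

Choose an affine open set $\Omega\supset\Sigma$ that meets $D$ and over which $\cO(D)$, $\tilde K$ and $\tilde I$ are free. Over $\Omega$ we have $\tilde E\cong\tilde K\oplus\tilde I$. Extend the two summands to free $\cO_\Omega$-modules, lift the matrix $\tilde\iota$, and take the kernel of the map to $Q$. This extends \eqref{monad} to a complex of vector bundles on $\Omega\times\Delta$. In the extended complex, replace $x$ by $x+z^n$. This does not change the restriction to $D'$, and it makes the middle cohomology $\cG$ locally free at all points of $\Omega\setminus\Sigma$. The first map is injective on fibers outside codimension two, so $\cG$ is torsion-free. Extend $\cE$ across $\Sigma$ by $\cG|_{D'}$. By Lemma \ref{extend}, $\cE$ is then the restriction of a torsion-free sheaf on $S\times\Delta$.

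This sheaf is locally free along $D\times\Delta^\times$. Let $\cF'$ be the restriction of its double dual to $S\times\Delta^\times$. Since $\Delta^\times$ is regular of dimension one, the reflexive sheaf $\cF'$ is flat over it and has torsion-free fibers. The transition function acts trivially on the quotient $Q'$ of $E'$, so $\cF'$ surjects onto the constant family $Q'$. By \eqref{twice}, the family $\cF=\ker(\cF'\to Q')(eD)$ has property $(*)$. This proves the claim.

The family $\cF$ is $E$-framed; let $P$ be its Hilbert polynomial. Suppose that $\TF_S^P(E)$ is represented by a scheme $M$ that is projective over an affine scheme $M_0$. Since $H^0(\cO_{\Delta^\times})=\C[[x,y]]$, the composite $\Delta^\times\to M\to M_0$ extends to $\Delta$. By elimination of indeterminacy, $\Delta^\times\to M$ extends to a scheme $\tilde\Delta$ obtained from $\Delta$ by blowing up closed points. So $\cF$ extends to a framed family $\tilde\cF$ over $\tilde\Delta$. We have $H^0(\cO_{\tilde\Delta})=\C[[x,y]]$ and $H^1(\cO_{\tilde\Delta})=0$.

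Put $\cE_j=\uHom(E,E(-jD))$. The lifts of an $E$-framed vector bundle from $jD\times T$ to $(j+1)D\times T$, when they exist, form a torsor under
\begin{equation}\label{kunneth}
H^1(D\times T,\cE_j)=\big(H^1(\cE_j)\otimes H^0(\cO_T)\big)\oplus\big(H^0(\cE_j)\otimes H^1(\cO_T)\big).
\end{equation}
Lifts always exist for $T=\Delta$, and the groups for $\Delta$ and $\tilde\Delta$ coincide. By induction on $j$, the restriction of $\tilde\cF$ to $(e+1)D$ is therefore pulled back from a framed bundle $V$ on $(e+1)D\times\Delta$. By $(*)$, $V$ is isomorphic to $\tilde E$ on $eD\times\Delta^\times$. This isomorphism extends to $eD\times\Delta$, because the complement has codimension two in a Cohen--Macaulay scheme. So $V$ and $\tilde E|_{(e+1)D}$ are two lifts of one bundle over $\Delta$. The restriction of their difference to $\Delta^\times$ must lie in the first summand of \eqref{kunneth}. But by $(*)$ this difference is $\pm\psi\otimes[1/xy]$, a nonzero element of the second summand. This contradiction proves the theorem. \qed

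\heading{Proof of Theorem \ref{example}.}
Now $S=\bP^2$, and $D$ has genus at least $6$. We begin with an observation.
\begin{enumerate}
\item[$(**)$] Let $\varphi:F\to F'$ be a map of torsion-free sheaves that are locally free along $D$. Suppose that all quotients of $F|_D$ have degree $\geq0$ and all subsheaves of $F'|_D$ have degree $\leq0$. Then the image of $\varphi|_D$ has the same rank as $\varphi$ and has trivial determinant.
\end{enumerate}
Indeed, let $G$ be the image of $\varphi$ and $G'$ its saturation. Then $G|_D$ is a quotient of $F|_D$ and $G'|_D$ is a subsheaf of $F'|_D$, so $0\leq c_1(G)\cdot D\leq c_1(G')\cdot D\leq0$. Hence $\det G'$ is trivial and $G'/G$ has finite length. The image of $\varphi|_D$ is thus a subsheaf of $G'|_D$ of full rank and nonnegative degree, so it equals $G'|_D$.

\vspace{.5em}

{\em The bundle $E$.} Choose a line bundle $L$ on $2D$ with $L^3$ trivial and $L|_D$ nontrivial. Then $H^0(L)=0$ and $h^1(L|_D)\geq5$. Choose $\epsilon_1,\epsilon_2,\epsilon_3\in H^1(L)$ whose restrictions to $D$ are linearly independent. Let $U=\C^3$, with standard basis $u_1,u_2,u_3$ and cross product $\times$, and put $\epsilon=\sum\epsilon_i\otimes u_i$. Define extensions on $2D$,
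\[
0\to L\otimes U\to E^0\to\cO\to0,\qquad 0\to L\otimes U\to E^1\to\cO\otimes U\to0,
\]
with classes $\epsilon$ and $u\mapsto u\times\epsilon$. For each $u\in U$ there is a unique map $\psi_u:E^0\to E^1$ that induces $v\mapsto u\times v$ on the subbundles and $1\mapsto u$ on the quotients. Any map $E^0|_D\to E^1|_D$ preserves the subbundles. If it induces $\alpha\in\End U$ on them and $1\mapsto u$ on the quotients, then $\alpha(\epsilon)=u\times\epsilon$ on $D$, so the map is $\psi_u|_D$. For $u\neq0$ the image of $\psi_u|_D$ is an extension of $\cO_D$ by $L|_D^{\oplus2}$, and its determinant is nontrivial. Put
\[
E=\big(E^0\oplus E^1(D)\big)\big|_D .
\]

Let $F,F'$ be $E$-framed and let $\varphi:F\to F'(-D)$. The bundles $E^i|_D$ are semistable of degree zero. So $(**)$ applies, and the only possibly nonzero component of $\varphi|_D$ is a map $\psi_u|_D$. It follows that $u=0$ and $\varphi=0$. Thus \eqref{simplifying} holds, and $M=\TF_{\bP^2}(E)$ is an algebraic space, as in the proof of Theorem \ref{general}(a).

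To see that $M$ is separated, let $\varphi$ be an isomorphism between the generic fibers of two framed families over a discrete valuation ring with uniformizer $\pi$. Let $j\geq0$ be least such that $\pi^j\varphi$ extends. If $j>0$, its special fiber is a nonzero map that vanishes on $D$, contrary to \eqref{simplifying}. So $\varphi$ extends, and so does its inverse.

\vspace{.5em}

{\em A family parametrized by $\SL_6$.} For $m\gg0$, two general sections exhibit $L\otimes U$ as an extension of $\cO_{2D}(2m)$ by $\cO_{2D}(-m)^{\oplus2}$. By Lemma \ref{serre}, a general lift of the extension class gives a vector bundle $G$ on $\bP^2$ with $G|_{2D}=L\otimes U$. Applying $(**)$ to $\varphi-c$, where $\varphi\in\End G$ and $c$ is an eigenvalue of $\varphi|_D$, we find that $\End G=\C$. Now choose $Z$ by Lemma \ref{serre} for $\cA=G$ and $\Lambda=\cO$, and let $\ell$ be a general linear right inverse of $\Ext^1(I_Z,G)\to H^1(2D,G)$. Note that $\Hom(G,I_Z)=0$, again by $(**)$.

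Write $V=U\otimes\C^2=V_0\oplus V_1$ and $W=\C\oplus U$. The bundle $E^0\oplus E^1$ is the extension of $\cO\otimes W$ by $L\otimes V$ with class
\[
\eta:W\to H^1(L)\otimes V=H^1(2D,G)\otimes\C^2,\qquad\eta(c,v)=(c\epsilon,\ v\times\epsilon).
\]
Its automorphism $1+\psi_u$ induces elements $n_u\in\SL(V)$ and $p_u\in\GL(W)$ with $n_u\eta=\eta p_u$. Explicitly, $n_u(v_0,v_1)=(v_0,v_1+u\times v_0)$. For $g\in\SL(V)$, let
\[
0\to G\otimes\C^2\to H_g\to I_Z\otimes W\to0
\]
be the extension with class $\ell(g^{-1}\eta)$. There is a unique isomorphism $H_g|_{2D}\to E^0\oplus E^1$ that induces $g$ on the subbundles and the identity on the quotients. It gives the elementary transform $F_g=\ker(H_g\to E^0|_D)(D)$ an $E$-framing. These sheaves form a family, and define a morphism $\Phi:\SL(V)\to M$. The map $\eta$ embeds the two summands of $W$, which have dimension at most $3=\rk G$, in the two copies of $H^1(2D,G)$. Since $\ell$ is general, Lemma \ref{serre} shows that $H_1$ is locally free, and so is $F_1$.

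For $u\in U$ and $h\in\SL_2\subset\SL(U\otimes\C^2)$ we have
\begin{equation}\label{invariance}
\Phi(n_ugh)=\Phi(g).
\end{equation}
Invariance under $h$ comes from its action on $G\otimes\C^2$. For $n_u$, the relation $n_u\eta=\eta p_u$ gives an isomorphism $H_g\to H_{n_ug}$ that is the identity on the subsheaf and $p_u$ on the quotient. On $2D$ it is $1+\psi_u$. This induces the identity of $E$, because $\psi_u(zE^0)\subset zE^1$.

Now let $B\in\Hom(V_0,V_1)=\End U$ be symmetric and not scalar, and put $g=1+B$. We claim that $\Phi(g)\neq\Phi(1)$. We have $H_g=\ker(F_g\to E^1(D)|_D)$. So a framed isomorphism $F_1\to F_g$ restricts to an isomorphism $H_1\to H_g$ which, on $D$, is the identity on the subbundle $E^1|_D$ and on the quotient $E^0|_D$. On $D$ it is therefore $1+\psi_u$ for some $u$. It preserves $G\otimes\C^2$ and acts there by some $h\in\GL_2$. Thus $gh=n_u$, which says that $v\mapsto u\times v-Bv$ is scalar. This is impossible.

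\vspace{.5em}

{\em The point $\Phi(1)$ has no affine neighborhood.} We first show that a regular function $f$ on $\SL(V)$ with the invariance \eqref{invariance} is constant on the line $1+\C B$. Let $\SL(V)$ act on functions by left translation. Let $h_i\in\mathfrak{sl}(V)$ act by $-1$ on $u_i^\perp\subset V_0$, by $+1$ on $u_i^\perp\subset V_1$, and by $0$ on the two copies of $u_i$. Then $e_i=n_{u_i}-1$ and $h_i$ belong to an $\mathfrak{sl}_2$-triple with $[h_i,e_i]=2e_i$. Since $e_i$ kills $f$, only nonnegative eigenvalues of $h_i$ occur in $f$. The $h_i$ commute, and $\frac12(h_1+h_2+h_3)$ generates the subgroup $\lambda(t)=\operatorname{diag}(t^{-1},t)$ of $\SL_2$. Hence only nonnegative weights of $\lambda$ occur in $f$. This means that
\[
f\big(\lambda(t)^{-1}(1+B)\big)=f\big(\lambda(t)^{-1}(1+B)\lambda(t)\big)=f(1+t^{-2}B)
\]
is a polynomial in $t$. It is also a polynomial in $t^{-1}$, so it is constant.

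Suppose that $\Phi(1)$ has an affine open neighborhood $M'$. A regular function on $M'$ pulls back to an invariant rational function on $\SL(V)$ that is regular at $1$. The ring $\C[\SL(V)]$ is factorial, so we may write this function as $f_1/f_2$ with $f_1,f_2$ coprime and $f_2(1)\neq0$. The units of this ring are constant and the group $U\times\SL_2$ has no nontrivial characters, so $f_1$ and $f_2$ are invariant. Both are therefore constant on $1+\C B$. Hence $\Phi(1+tB)=\Phi(1)$ whenever $\Phi(1+tB)\in M'$, which is the case for all but finitely many $t$. This contradicts the claim above, applied to $tB$. \qed

\end{document}
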